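\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{latexsym,amsmath,amsfonts,amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Lc{\mathcal{L}}
\def\Tc{\mathcal{T}}
\def\Wc{\mathcal{W}}
\def\Ps{\mathscr{P}}
\def\Vs{\mathscr{V}}
\def\Us{\mathscr{U}}
\def\Ws{\mathscr{W}}
\def\Hs{\mathscr{H}}
\def\Astr{\Ac_{\mathrm{str}}}
\def\Bstr{\Bc_{\mathrm{str}}}
\def\eps{\varepsilon}
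\def\trans{^{\intercal}}
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\def\epR{\hbox{ }\hfill$\lozenge$}
\allowdisplaybreaks

\begin{document}

\title{Dynamic programming for zero-sum stochastic differential games\\ of McKean-Vlasov type with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two-player zero-sum games for a McKean-Vlasov equation with common noise, played with nonanticipative strategies against open-loop controls. The coefficients may depend on the conditional joint law of state and controls, both volatilities may be controlled and degenerate, and no continuity in the controls is required. We prove the dynamic programming principle (DPP) on the Wasserstein space at arbitrary stopping times of the common noise. The proof uses no partial differential equation, and the viscosity property for the second-order Master Bellman-Isaacs equations follows from it. We also settle a conjecture of Cosso and Pham on the Fleming-Souganidis game with random initial state: it is true for continuous payoffs and false for Borel payoffs. Finally, without common noise, we show that the value functions are law invariant for all Borel payoffs if and only if the initial $\sigma$-algebra is saturated, in which case the DPP needs no continuity of the payoffs.
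\end{abstract}

\section{Introduction}

When the members of a large population are exposed to a common source of risk, the state of the population is a random probability measure, namely the conditional law of a typical agent given the common noise. For a single controller, dynamic programming for such models is well developed. Pham and Wei \cite{PW} treated controls adapted to the common noise. Djete, Possama\"i and Tan \cite{DPT} treated general open-loop controls and coefficients depending on the conditional joint law of state and control.

This paper deals with two opposing controllers. We use the formulation of Elliott and Kalton \cite{EK} and Fleming and Souganidis \cite{FS}, in which one player chooses an open-loop control and the other one a nonanticipative strategy. Cosso and Pham \cite{CP} extended it to McKean-Vlasov dynamics without common noise. They obtained the dynamic programming principle (DPP) by viewing the problem as a deterministic game whose state is a random variable $\xi$. With common noise, their argument still gives an identity for the lower value $v(t,\xi)$ at deterministic times. To turn it into a principle on the Wasserstein space, one needs a function $\Vs$ such that
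\begin{equation}\label{intro}
v(t,\xi) \ = \ \E\big[\Vs\big(t,\text{conditional law of $\xi$ given the common noise}\big)\big].
\end{equation}
The obstacle is that a strategy is an arbitrary nonanticipative map between equivalence classes of processes. Its answer in one scenario may depend on what the opponent does in other scenarios, so it cannot be conditioned on the common noise. Already without mean-field interaction, \eqref{intro} is left as a conjecture in \cite[Remark 4.1]{CP}.

For classical games, several ways around this obstacle are known. Fleming and Souganidis \cite{FS} combine a time discretization with uniqueness of viscosity solutions. \'Swi\k{e}ch \cite{Sw} starts from a viscosity solution and regularizes it. Krylov \cite{Kr} uses smooth solutions in the uniformly nondegenerate case. Buckdahn and Li \cite{BL} restrict the strategies to those which are nonanticipative at stopping times, and Bayraktar and Yao \cite{BY} prove a weak DPP. On the Wasserstein space, Moon and Ba\c{s}ar \cite{MB} study games with deterministic dynamics, and Daudin, Jackson and Seeger \cite{DJS} study nonconvex Hamilton-Jacobi equations with additive common noise on the torus. We know of no earlier DPP for the game of \cite{CP} with common noise.

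Our main result (Theorem \ref{T:DPP}) establishes \eqref{intro} and the DPP at all stopping times of the common noise, which may depend on the controls in any way. It also identifies the value functions with the limits of the discrete games of Friedman \cite{Fr}. The regularity assumptions are those of \cite{CP}, except that we allow a genuine dependence on the joint law of state and controls. In particular, the action spaces are arbitrary Polish spaces and the data are only Borel in the controls. The conjecture of \cite{CP} for continuous payoffs is a special case (Corollary \ref{C:conj}).

The proof has two parts. We first show that the minimizing player can answer any control known in advance, with a loss of at most $\eps h$ after time $h$, for all $h$ simultaneously. She follows auxiliary trajectories, as in the control with a guide of Krasovskii and Subbotin \cite{KS}, and has to change guide infinitely often near the initial time. The new point is to stagger these changes over the scenarios of the common noise, so that their average cost is small at every time. We then assemble these answers into a strategy by means of the prediction rule of Hardin and Taylor \cite{HT}. This part is related to the programmed iterations of Chentsov \cite{Ch} and to their transfinite version in \cite{Se}.

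Our second contribution concerns payoffs which are only Borel, the generality in which the DPP is stated in \cite{CP}. With common noise, we give an explicit example in which both the conjecture and the DPP fail (Proposition \ref{P:counter}). Without common noise, the issue is whether $v(t,\xi)$ depends only on the law of $\xi$. It was observed in \cite{CGKPR} that the proof of this property in \cite{CP} has a gap, and that for one player the property holds for continuous payoffs but can fail otherwise. We prove (Theorem \ref{T:Borel}) that it holds for all games with Borel payoffs exactly when the initial $\sigma$-algebra is saturated in the sense of Hoover and Keisler \cite{HK}.

As a third contribution, we show that the value functions are viscosity solutions of Bellman-Isaacs equations of second order in the measure (Theorem \ref{T:visco}). Uniqueness for these equations is neither used nor studied here.

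Section \ref{S:form} describes the game. Section \ref{S:prop} contains the continuity estimates and the analysis of the discrete games. The DPP and the results on Borel payoffs are proved in Section \ref{S:DPP}, and the Bellman-Isaacs equations are derived in Section \ref{S:visco}. The Appendix presents the prediction rule.

\section{Formulation of the game with common noise}\label{S:form}

We fix $T>0$, $q\in[1,\infty)$, a dimension $n$, and Polish spaces $A$ and $B$. Let $(\Omega^0,\P^0)$ be the canonical space of a $d_0$-dimensional Brownian motion $W^0$, the common noise, with filtration $\F^0=(\Fc^0_s)_s$. Let $(\Omega^1,\P^1)$ be the product of a probability space $(G,\Gc)$ and of the canonical space of a $d$-dimensional Brownian motion $W$, and let $\Fc^1_s=\Gc\vee\sigma(W_r,\,r\le s)$. We work on $(\Omega,\P)=(\Omega^0\times\Omega^1,\P^0\otimes\P^1)$ with the filtration $\Fc_s=\Fc_s^0\otimes\Fc_s^1$. Measurability is understood up to null sets. Expectations are denoted by $\E^0$, $\E^1$, $\E$, and $\E^0_r=\E^0[\,\cdot\,|\Fc^0_r]$. The set of $\F^0$-stopping times with values in $[t,T]$ is $\Tc_t$.

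Let $\Ps_q(\R^n)$ be the Wasserstein space of order $q$, with distance $\Wc_q$. Unless otherwise stated, $d_0\ge1$ and we are in one of the following two settings.
\begin{itemize}
\item[\bf(MF)] \emph{Mean-field setting:} $G=[0,1]$ with Lebesgue measure, $d\ge0$, and $\Ps:=\Ps_q(\R^n)$.
\item[\bf(C)] \emph{Classical setting:} $\Omega^1$ is a single point, and $\Ps:=\{\delta_z\colon z\in\R^n\}$.
\end{itemize}

Set $L^q_t=L^q(\Omega,\Fc_t;\R^n)$ and $E_t=L^q(\Omega^1,\Fc^1_t;\R^n)\subset L_t^q$. The space $E_t$ is separable. Its norm is denoted by $\|\cdot\|$, and $\Lc$ denotes the law under $\P^1$. We identify $\xi\in L^q_t$ with the $\Fc^0_t$-measurable random element $\omega^0\mapsto\xi(\omega^0,\cdot)$ of $E_t$. Thus $\|\xi\|$ and $\Lc(\xi)$ are random variables on $\Omega^0$, and $\Lc(\xi)$ is the conditional law of $\xi$ given $W^0$. The letter $z$ stands for a point of $\R^n$, the letters $x,y$ for elements of $E_T$, and $\a,\b$ for random variables on $\Omega^1$ with values in $A$, $B$.

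The sets $\Ac$ and $\Bc$ of controls of players I and II consist of the predictable processes with values in $A$ and $B$, identified when they agree $ds\otimes d\P$-a.e. Progressively measurable processes give the same equivalence classes. For $\xi\in L_t^q$, $\alpha\in\Ac$ and $\beta\in\Bc$, the state $X=X^{t,\xi,\alpha,\beta}$ equals $\xi$ on $[0,t]$ and solves on $[t,T]$
\begin{equation}\label{state}
dX_s \ = \ \gamma(X_s,\alpha_s,\beta_s,\nu_s)\,ds+\sigma(X_s,\alpha_s,\beta_s,\nu_s)\,dW_s+\sigma^0(X_s,\alpha_s,\beta_s,\nu_s)\,dW^0_s,
\end{equation}
where $\nu_s=\Lc(X_s,\alpha_s,\beta_s)$. Given real functions $f(z,a,b,\nu)$ and $g(z,\mu)$, put
\[
\bar f(x,\a,\b) \ = \ \E^1\big[f\big(x,\a,\b,\Lc(x,\a,\b)\big)\big],\qquad \bar g(x) \ = \ \E^1\big[g\big(x,\Lc(x)\big)\big].
\]
Player I maximizes, and player II minimizes, the payoff
\[
J(t,\xi,\alpha,\beta) \ = \ \E^0\bigg[\int_t^T\bar f(X_s,\alpha_s,\beta_s)\,ds+\bar g(X_T)\bigg].
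\]
We write $c=(\gamma,\sigma,\sigma^0)$ and $\|\nu\|_q=(\int|z|^q\,d\nu)^{1/q}$, and make the following assumptions.

\medskip
\noindent{\bf(A1)}
\begin{itemize}
\item[(i)] The maps $c$, $f$, $g$ are Borel measurable.
\item[(ii)] There is a constant $L$ such that, for all values of the arguments,
\begin{gather*}
\big|c\big(z,a,b,\Lc(x,\a,\b)\big)-c\big(z',a,b,\Lc(y,\a,\b)\big)\big| \ \le \ L\big(|z-z'|+\|x-y\|\big),\\
|c(z,a,b,\nu)| \ \le \ L\big(1+|z|+\|\nu\|_q\big),\\
|f(z,a,b,\nu)| \ \le \ L\big(1+|z|^q+\|\nu\|_q^q\big),\qquad |g(z,\mu)| \ \le \ L\big(1+|z|^q+\|\mu\|_q^q\big).
\end{gather*}
\end{itemize}

\noindent{\bf(A2)}\quad If $x_m\to x$ in $E_T$, then $\bar g(x_m)\to\bar g(x)$ and $\sup_{\a,\b}|\bar f(x_m,\a,\b)-\bar f(x,\a,\b)|\to0$.

\begin{Remark}
{\rm The Lipschitz and continuity conditions of \cite{CP} imply ours, by dominated convergence. Our Lipschitz condition also allows terms like $\E^1[x\,\phi(\a,\b)]$, with $\phi$ bounded and Borel, which are not functions of the marginal laws. In \cite{CP} the payoffs may grow at any rate in the measure. Here the measure is random, and we restrict this growth to make the payoff integrable.\epR}
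\end{Remark}

\begin{Lemma}\label{L:state}
Under {\bf(A1)}, equation \eqref{state} has a unique solution with $\E[\sup_s|X_s|^q]<\infty$, and $X^{t,\xi,\alpha,\beta}=X^{r,X_r,\alpha,\beta}$ on $[r,T]$ for $r\ge t$. With constants independent of the initial data and of the controls, we have for $p\ge q$, and for $\tau\le\tau'\le\tau+h$ in $\Tc_t$,
\begin{align}
\E^0_t\E^1\Big[\sup_s|X_s|^p\Big] \ &\le \ C_p\big(1+\E^1|\xi|^p\big),\label{est1}\\
\E\Big[\sup_s\big|X_s-X^{t',\xi',\alpha,\beta}_s\big|^q\Big] \ &\le \ C\big(\E|\xi-\xi'|^q+|t-t'|^{q/2}(1+\E|\xi|^q)\big),\label{est2}\\
\E|X_{\tau'}-X_\tau|^q \ &\le \ C\,h^{q/2}\big(1+\E|\xi|^q\big).\label{est3}
\end{align}
Moreover, for each $(t,\xi)$ there is a nondecreasing $\Theta\colon\R_+\to\R_+$ with $\Theta(r)/r\to\infty$ as $r\to\infty$, such that
\begin{equation}\label{UI}
\sup_{\alpha,\beta}\,\E\Big[\Theta\Big(\sup_s|X_s|^q\Big)\Big] \ < \ \infty.
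\end{equation}
\end{Lemma}
\textbf{Proof.} Everything except \eqref{UI} follows from the usual Picard iteration and the Burkholder-Davis-Gundy inequality on short intervals, since $\E^0[\sup_s\|Z_s\|^p]\le\E[\sup_s|Z_s|^p]$ for a continuous process $Z$. Truncating $\xi$ and using \eqref{est1} with $p=2q$ together with \eqref{est2}, we see that the variables $\sup_s|X_s|^q$ are uniformly integrable as the controls vary. The theorem of de la Vall\'ee Poussin then gives \eqref{UI}.
\ep

\begin{Remark}\label{R:freeze}
{\rm Let $S$ be a countably generated finite measure space. The space $L^0(S;A)$ is Polish for the distance $\int_S\rho_A(\alpha,\alpha')$, where $\rho_A$ is a bounded complete metric on $A$. It has a jointly measurable evaluation map: fix a dense sequence of functions, take the first one within distance $2^{-k}$ of $\alpha$, and let $k\to\infty$. Hence measurable maps on a product $S'\times S$ may be identified with random elements of $L^0(S;A)$ defined on $S'$.

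Let $\Ac^r$ and $\Bc^r$ be the sets of controls on $[r,T]$ which depend on $\omega^0$ only through the increments of $W^0$ after $r$. They are Polish spaces of the above kind. A general control $\alpha$ on $[r,T]$ is then the same as an $\Fc^0_r$-measurable random element $\boldsymbol\alpha$ of $\Ac^r$, and likewise for $\beta$. Using the evaluation maps, we can choose the Picard iterates of \eqref{state}, and thus its solution, jointly measurable in the parameter $(x,\alpha,\beta)\in E_r\times\Ac^r\times\Bc^r$ (see \cite{SY}). Substituting $(\xi,\boldsymbol\alpha,\boldsymbol\beta)$ for the parameter gives $X^{r,\xi,\alpha,\beta}$, because $\Fc^0_r$ is independent of all the remaining randomness.\epR}
\end{Remark}

We write $\alpha\sim_s\alpha'$ when two controls agree a.e.\ up to time $s$. The following definition is that of \cite{FS,CP}.

\begin{Definition}
A strategy of player II is a map $\beta[\cdot]\colon\Ac\to\Bc$ such that, for every $s$, $\alpha\sim_s\alpha'$ implies $\beta[\alpha]\sim_s\beta[\alpha']$. These maps form the set $\Bstr$. The set $\Astr$ of strategies of player I is defined symmetrically.
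\end{Definition}

The lower and upper value functions are
\[
v(t,\xi)=\inf_{\beta[\cdot]\in\Bstr}\sup_{\alpha\in\Ac}J(t,\xi,\alpha,\beta[\alpha]),\qquad
u(t,\xi)=\sup_{\alpha[\cdot]\in\Astr}\inf_{\beta\in\Bc}J(t,\xi,\alpha[\beta],\beta),\qquad\xi\in L^q_t.
\]
The payoff ignores the controls before $t$, and a strategy can be fed a fixed constant control on $[0,t]$. We may therefore regard controls and strategies as defined on $[t,T]$ only. Exchanging the players and changing the signs of $f$ and $g$ turns $-u$ into a lower value, so we write all proofs for $v$.

\section{Properties of the value functions}\label{S:prop}

In this section {\bf(A1)}-{\bf(A2)} are in force. For a partition $\pi=\{0=t_0<\dots<t_k=T\}$ with mesh $|\pi|$, consider the discrete game
\[
v_\pi(t,\xi) \ = \ \sup_{\alpha^1}\inf_{\beta^1}\cdots\sup_{\alpha^k}\inf_{\beta^k}J(t,\xi,\alpha,\beta),
\]
where $\alpha^j,\beta^j$ are the restrictions of the controls to $(t_{j-1},t_j]$. Define $u_\pi$ by reversing the order within each pair $\sup_{\alpha^j}\inf_{\beta^j}$, so that $v_\pi\le u_\pi$. Our aim is to prove \eqref{intro} for $v_\pi$.

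We use the following well-known fact. On a standard atomless probability space,
\begin{equation}\label{iso}
\Wc_q\big(\Lc(x),\Lc(y)\big) \ = \ \inf_R\|x\circ R-y\|,
\end{equation}
where $R$ ranges over the measure preserving bijections, modulo null sets. For equal laws, one cuts $\R^n$ into small cubes and matches their preimages by the isomorphism theorem. The general case follows by realizing an optimal coupling on the space. On a one-point space, \eqref{iso} is trivial.

Let $\Cc_q$ be the set of continuous functions $\Phi$ on $[0,T]\times\Ps$ with $|\Phi(s,\mu)|\le C(1+\|\mu\|_q^q)$. For such functions we abbreviate $\Phi(s,\Lc(x))$ to $\Phi(s,x)$. By {\bf(A2)} and \eqref{iso}, $\bar g$ defines an element of $\Cc_q$.

\begin{Lemma}\label{L:mod}
Let $\Theta\colon\R_+\to\R_+$ be nondecreasing with $\Theta(r)/r\to\infty$, and put $\Theta[x]=1+\E^1[\Theta(|x|^q)]$. Let $\Phi\in\Cc_q$ and $\eps>0$. There is a constant $C_\eps$ such that, for all values of the arguments,
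\begin{align*}
|\bar f(x,\a,\b)-\bar f(y,\a,\b)| \ &\le \ \eps\,\Theta[x]+C_\eps\|x-y\|^q,\\
|\Phi(s,x)-\Phi(s',y)| \ &\le \ \eps\,\Theta[x]+C_\eps\big(\|x-y\|^q+|s-s'|\big).
\end{align*}
If $\Phi_m\to\Phi$ uniformly on compact sets, with a common growth constant, then for all large $m$ we have $|\Phi_m(s,x)-\Phi(s,x)|\le\eps\,\Theta[x]$ for every $(s,x)$.
\end{Lemma}
\textbf{Proof.} Each left-hand side is at most $C(1+\|x\|^q+\|x-y\|^q)$, with $y=x$ in the last assertion. Since $\Theta$ is superlinear, there is $\rho$ such that $C(1+\|x\|^q)\le\eps\,\Theta[x]$ whenever $\Theta[x]>\rho$. It remains to consider the $x$ with $\Theta[x]\le\rho$. Their laws form a relatively compact subset of $\Ps$, which gives the assertions on $\Phi$ and $\Phi_m$.

For $\bar f$, it suffices to show that $\bar f(x_m,\a_m,\b_m)-\bar f(y_m,\a_m,\b_m)\to0$ whenever $\Theta[x_m]\le\rho$ and $\|x_m-y_m\|\to0$. Along a subsequence, $\Lc(x_m)$ converges to the law of some $x\in E_T$. By \eqref{iso}, after composing $(x_m,y_m,\a_m,\b_m)$ with a measure preserving bijection, we may assume $x_m\to x$. Then $y_m\to x$ too, and {\bf(A2)} applies.
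\ep

\begin{Proposition}\label{P:law}
For $x\in E_t$, the numbers $v(t,x)$ and $v_\pi(t,x)$ depend on $x$ only through $\mu=\Lc(x)$. Denote them by $\Vs(t,\mu)$ and $\Vs_\pi(t,\mu)$. The functions $\Vs$ and $\Vs_\pi$ form an equicontinuous subset of $\Cc_q$ with a common growth constant. The same holds for the upper values, for which we write $\Us$ and $\Us_\pi$.
\end{Proposition}
\textbf{Proof.} The growth bound comes from \eqref{est1}. By \eqref{est2}, \eqref{UI} and Lemma \ref{L:mod}, $J$ is continuous at each $(t,\xi)$, uniformly in the controls. Hence $v$ and the $v_\pi$ are equicontinuous in $(t,\xi)$.

Let $R$ be a measure preserving bijection of $(\Omega^1,\Fc^1_t)$. Extend it to $\Omega$ by leaving $\omega^0$ and the increments of $W$ after $t$ unchanged. Composition with $R$ is a bijection of the controls on each subinterval of $[t,T]$, and $J(t,x\circ R,\alpha\circ R,\beta\circ R)=J(t,x,\alpha,\beta)$. So the values at $x\circ R$ and at $x$ coincide. By \eqref{iso} and continuity, they depend only on $\Lc(x)$. By \eqref{iso} again, a convergent sequence in $\Ps$ is the sequence of laws of a convergent sequence in $E_0$. This gives equicontinuity on $[0,T]\times\Ps$.
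\ep

Proposition \ref{P:law} only concerns initial states independent of the common noise. For the discrete games, general initial states can be handled by measurable selection.

\begin{Proposition}\label{P:disc}
For $\xi\in L^q_r$ we have $v_\pi(r,\xi)=\E^0[\Vs_\pi(r,\Lc(\xi))]$. Moreover, let $r<T$, let $r'$ be the first point of $\pi$ greater than $r$, and set, with $X=X^{r,\xi,\alpha,\beta}$,
\[
Z(\alpha,\beta) \ = \ \E^0_r\bigg[\int_r^{r'}\bar f(X_s,\alpha_s,\beta_s)\,ds+\Vs_\pi(r',X_{r'})\bigg].
\]
Then, for every $\eps>0$:
\begin{itemize}
\item[\rm(i)] there is $\alpha\in\Ac$ such that, for every $\beta\in\Bc$, $Z(\alpha,\beta)\ge\Vs_\pi(r,\xi)-\eps$ a.s.;
\item[\rm(ii)] for every $\alpha\in\Ac$ there is $\beta\in\Bc$ such that $Z(\alpha,\beta)\le\Vs_\pi(r,\xi)+\eps$ a.s.
\end{itemize}
\end{Proposition}
\textbf{Proof.} The first assertion is clear for $r=T$. By backward induction, assume it at time $r'$. For $(x,\alpha,\beta)\in E_r\times\Ac^r\times\Bc^r$ the variable $Z$ is a constant, which we call $K(x,\alpha,\beta)$. By Remark \ref{R:freeze}, $K$ is Borel, and for general data $Z(\alpha,\beta)=K(\xi,\boldsymbol\alpha,\boldsymbol\beta)$. As in Proposition \ref{P:law}, $K$ is continuous in $x$ uniformly in the controls. Hence
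\begin{equation}\label{rec}
K^*(x) \ := \ \sup_{\alpha\in\Ac^r}\inf_{\beta\in\Bc^r}K(x,\alpha,\beta)
\end{equation}
is continuous. We first prove (i) and (ii) with $K^*(\xi)$ in place of $\Vs_\pi(r,\xi)$.

Each point of $E_r$ has a neighbourhood on which one fixed $\alpha\in\Ac^r$ is $\eps$-optimal in \eqref{rec}. Countably many such neighbourhoods cover $E_r$, and choosing the first one which contains $\xi$ gives (i). For (ii), the Borel set $\{K\le K^*+\eps\}$ has a nonempty section over each $(x,\alpha)$. By the Jankov-von Neumann theorem \cite[Proposition 7.49]{BS} it has a universally measurable selector $\psi$, and we take $\boldsymbol\beta=\psi(\xi,\boldsymbol\alpha)$.

The flow property and the induction hypothesis now give
\[
v_\pi(r,\xi) \ = \ \sup_\alpha\inf_\beta\E^0[Z(\alpha,\beta)] \ = \ \E^0[K^*(\xi)].
\]
Taking $\xi=x\in E_r$ shows that $K^*=\Vs_\pi(r,\cdot)$, which completes the induction.
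\ep

\section{Dynamic Programming Principle}\label{S:DPP}

We can now state the main result of the paper.

\begin{Theorem}\label{T:DPP}
Assume {\bf(A1)}-{\bf(A2)}, and let $t\in[0,T]$ and $\xi\in L^q_t$. Then
\begin{equation}\label{disint}
v(t,\xi) \ = \ \E^0\big[\Vs(t,\Lc(\xi))\big] \ = \ \lim_{|\pi|\to0}v_\pi(t,\xi),
\end{equation}
and, with $X=X^{t,\xi,\alpha,\beta[\alpha]}$,
\begin{align}
v(t,\xi) \ &= \ \inf_{\beta[\cdot]\in\Bstr}\,\sup_{\alpha\in\Ac}\,\sup_{\tau\in\Tc_t}\E^0\bigg[\int_t^\tau\bar f(X_s,\alpha_s,\beta[\alpha]_s)\,ds+\Vs\big(\tau,\Lc(X_\tau)\big)\bigg]\label{DPP1}\\
&= \ \inf_{\beta[\cdot]\in\Bstr}\,\sup_{\alpha\in\Ac}\,\inf_{\tau\in\Tc_t}\E^0\bigg[\int_t^\tau\bar f(X_s,\alpha_s,\beta[\alpha]_s)\,ds+\Vs\big(\tau,\Lc(X_\tau)\big)\bigg].\label{DPP2}
\end{align}
The same identities hold for $u$, $\Us$, $u_\pi$, with $\sup_{\alpha[\cdot]}\inf_\beta$ in place of $\inf_{\beta[\cdot]}\sup_\alpha$. In particular $v\le u$.
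\end{Theorem}

Together, \eqref{DPP1} and \eqref{DPP2} give the DPP for any choice of $\tau\in\Tc_t$ as a function of $\alpha$ and $\beta[\cdot]$, for instance for exit times of the conditional law. For one player, this form of the principle appears in \cite{PW}.

To prepare the proof, take any sequence of partitions with $|\pi_m|\to0$. By Proposition \ref{P:law} and the Arzel\`a-Ascoli theorem, we may pass to a subsequence along which $\Vs_{\pi_m}$ converges, uniformly on compact sets, to some $\Ws\in\Cc_q$. Note that $\Ws(T,\cdot)=\bar g$. We shall show that $\Ws=\Vs$.

For a controlled trajectory starting from $(t,\xi)$ and a function $\Phi(s,x)$, set
\[
M^\Phi_s \ = \ \int_t^s\bar f(X_\theta,\alpha_\theta,\beta_\theta)\,d\theta+\Phi(s,X_s),\qquad
\Delta^\Phi(r,s) \ = \ \E^0\Big[\big(\E^0_r[M^\Phi_s-M^\Phi_r]\big)^+\Big].
\]
The number $\Delta^\Phi(r,s)$ is the loss of player II on $[r,s]$. It depends only on $X_r$ and on the controls on $[r,s]$. By Jensen's inequality,
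\begin{equation}\label{subadd}
\Delta^\Phi(r,s) \ \le \ \Delta^\Phi(r,r')+\Delta^\Phi(r',s),\qquad r\le r'\le s.
\end{equation}
For fixed $(t,\xi)$, Lemmas \ref{L:state} and \ref{L:mod} give the following limits, uniformly in the controls and in $\tau\le\tau'\le\tau+h$ in $\Tc_t$:
\begin{equation}\label{lim}
\lim_{m\to\infty}\E^0\big|M^{\Vs_{\pi_m}}_\tau-M^\Ws_\tau\big| \ = \ \lim_{h\to0}\E^0\big|M^\Ws_{\tau'}-M^\Ws_\tau\big| \ = \ \lim_{\xi'\to\xi}\E^0\big|M^\Ws_\tau(\xi')-M^\Ws_\tau\big| \ = \ 0.
\end{equation}
Here $M^\Ws(\xi')$ is computed with the same controls and the initial state $\xi'\in L^q_t$.

\begin{Lemma}\label{L:stable}
Let $t<T$, $\xi\in L^q_t$ and $\eps>0$.
\begin{itemize}
\item[\rm(i)] For every $\beta[\cdot]\in\Bstr$ there is $\alpha\in\Ac$ such that, under $(\alpha,\beta[\alpha])$, $\E^0[M^\Ws_\tau]\ge\E^0[M^\Ws_t]-\eps$ for all $\tau\in\Tc_t$.
\item[\rm(ii)] For every $\alpha\in\Ac$ there is $\beta\in\Bc$ such that, under $(\alpha,\beta)$, $\Delta^\Ws(t,s)\le\eps$ for all $s\in[t,T]$.
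\end{itemize}
\end{Lemma}
\textbf{Proof.} Let $s_0=t$, let $s_1<\dots<s_k$ be the points of $\pi_m$ greater than $t$, and write $M=M^{\Vs_{\pi_m}}$.

(i) Once $\alpha$ is defined up to $s_j$, so are $\beta[\alpha]$ and $X$. Define $\alpha$ on $(s_j,s_{j+1}]$ by Proposition \ref{P:disc}(i) at $(s_j,X_{s_j})$, with error $\eps/2k$. Then $(M_{s_j}+j\eps/2k)_j$ is a submartingale. Hence $\E^0[M_{\tau'}]\ge\E^0[M_t]-\eps/2$, where $\tau'$ is the first $s_j\ge\tau$. For large $m$, \eqref{lim} gives the claim.

(ii) Define $\beta$ step by step by Proposition \ref{P:disc}(ii), so that $(M_{s_j}-j\eps/2k)_j$ is a supermartingale. Then $\E^0_t[M_{s_j}-M_t]\le\eps/2$ for every $j$, and we conclude again by \eqref{lim}.
\ep

In part (ii), the answer $\beta$ is chosen with knowledge of the whole of $\alpha$. The main step is to make it nonanticipative.

\begin{Proposition}\label{P:key}
Let $0<t<T$, $\xi\in L^q_t$ and $\eps>0$. There is $\beta[\cdot]\in\Bstr$ such that, for every $\alpha\in\Ac$, under $(\alpha,\beta[\alpha])$ we have $\Delta^\Ws(t,s)\le\eps$ for all $s\in[t,T]$.
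\end{Proposition}
\textbf{Proof.} Put $p=2q\ge2$ and $N(x)=\E^1|x|^p$. By the last limit in \eqref{lim}, we may assume $\xi\in L^p_t$. It then suffices to obtain the bound $C\eps(1+\E|\xi|^p)$. In this proof, $C$ depends only on the data of the game, while $C_\eps$ may also depend on $\eps$ and $\Ws$. There are four steps.

\medskip
\noindent\textbf{Step I.} \emph{Inf-convolution.} By Lemma \ref{L:mod} with $\Theta(r)=r^2$ and Young's inequality, there is $\Lambda=\Lambda_\eps>0$ such that
\begin{equation}\label{modp}
|\bar f(x,\a,\b)-\bar f(y,\a,\b)|+|\Ws(s,x)-\Ws(s,y)| \ \le \ \eps\big(1+N(x)\big)+\Lambda N(x-y).
\end{equation}
Let $\lambda(s)=\Lambda e^{(C_0+1)(T-s)}$, where $C_0=C_0(L,p)$ is the constant in \eqref{ito} below. For $x\in L^p(\Omega^1,\Fc^1_s;\R^n)$ define
\[
\Psi(s,x) \ = \ \inf\big\{\Ws(s,y)+\lambda(s)N(x-y)\colon y\in L^p(\Omega^1,\Fc^1_s;\R^n)\big\}.
\]
The infimum may be taken over a dense sequence, so $\Psi(s,\cdot)$ is Borel. By \eqref{modp},
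\begin{equation}\label{sandwich}
\Ws(s,x)-\eps\big(1+N(x)\big) \ \le \ \Psi(s,x) \ \le \ \Ws(s,x).
\end{equation}

\noindent\textbf{Step II.} \emph{The cost of joining a guide late.} Fix $r\in[t,T)$, $\zeta\in L^p_r$, $\alpha\in\Ac$ and $\delta>0$. There is $\eta\in L^p_r$ such that the nonnegative variable
\[
e \ = \ \Ws(r,\eta)+\lambda(r)N(\zeta-\eta)-\Psi(r,\zeta)
\]
has expectation at most $\delta/2$. Indeed, let $\eta(\omega^0,\cdot)$ be the best of the first $i$ terms of the dense sequence, and take $i$ large. By Lemma \ref{L:stable}(ii), there is $\hat\beta\in\Bc$ such that the guide $Y=X^{r,\eta,\alpha,\hat\beta}$ has loss at most $\delta/2$ at all times. Thus
\[
e_s \ := \ e+\bigg(\E^0_r\bigg[\int_r^s\bar f(Y_\theta,\alpha_\theta,\hat\beta_\theta)\,d\theta+\Ws(s,Y_s)\bigg]-\Ws(r,\eta)\bigg)^+
\]
is nonnegative and satisfies $\E^0[e_s]\le\delta$ for every $s\in[r,T]$.

Now let $\beta\in\Bc$, $X=X^{r,\zeta,\alpha,\beta}$, $D\in\Fc^0_r$ and $0\le h\le s-r$. Suppose that $\beta=\hat\beta$ on $(r+h,s]\times D\times\Omega^1$. We claim that, along $X$,
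\begin{equation}\label{guide}
\E^0_r\big[M^\Psi_s-M^\Psi_r\big] \ \le \ e_s+\big(1+N(\zeta)\big)\big(C\eps(s-r)+C_\eps h\big)\qquad\text{a.s.\ on }D.
\end{equation}
Put $\chi_\theta=1_{\{\theta\le r+h\}}$. On $D$ and for $\theta\le s$, the coefficients of the equations for $X$ and $Y$ differ by at most
\[
L\big(|X_\theta-Y_\theta|+\|X_\theta-Y_\theta\|\big)+2L\chi_\theta\big(1+|X_\theta|+\|X_\theta\|\big).
\]
To see this, first replace $\beta$ by $\hat\beta$ at the state $X$, and then replace $X$ by $Y$. Apply It\^o's formula to $|X-Y|^p$. The stochastic integrals are martingales by \eqref{est1} and the Burkholder-Davis-Gundy inequality. Young's inequality then gives, on $D$ and for a.e.\ $\theta\le s$,
\begin{equation}\label{ito}
\frac{d}{d\theta}\,\E^0_r\big[N(X_\theta-Y_\theta)\big] \ \le \ C_0\,\E^0_r\Big[N(X_\theta-Y_\theta)+\chi_\theta\big(1+N(X_\theta)\big)\Big].
\end{equation}
The same two replacements and \eqref{modp} give
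\begin{equation}\label{run}
\bar f(X_\theta,\alpha_\theta,\beta_\theta)-\bar f(Y_\theta,\alpha_\theta,\hat\beta_\theta) \ \le \ \lambda(\theta)N(X_\theta-Y_\theta)+(\eps+C\chi_\theta)\big(1+N(X_\theta)\big).
\end{equation}
Add the derivative of $\lambda(\theta)\E^0_r[N(X_\theta-Y_\theta)]$ to the conditional expectation of \eqref{run}. Since $\lambda'=-(C_0+1)\lambda$, the terms in $N(X_\theta-Y_\theta)$ cancel in the resulting upper bound. Integrate, and use $\Psi(s,X_s)\le\Ws(s,Y_s)+\lambda(s)N(X_s-Y_s)$. On $D$ we obtain
\[
\E^0_r\big[M^\Psi_s-M^\Psi_r\big] \ \le \ e_s+\E^0_r\bigg[\int_r^s(\eps+C_\eps\chi_\theta)\big(1+N(X_\theta)\big)\,d\theta\bigg],
\]
and \eqref{guide} follows from \eqref{est1}.

For $D=\Omega^0$ and $h=s-r$ there is no condition on $\beta$. Letting $\delta\to0$, we find that for \emph{all} controls
\begin{equation}\label{crude}
\Delta^\Psi(r,s) \ \le \ C_\eps\big(1+\E|\zeta|^p\big)(s-r).
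\end{equation}

\noindent\textbf{Step III.} \emph{Staggered changes of guide.} We construct an answer $\mathfrak b(r,\zeta,\alpha)$ to $\alpha$, defined on $[r,T]$, for which
\begin{equation}\label{fine}
\Delta^\Psi(r,s) \ \le \ C\eps\big(1+\E|\zeta|^p\big)(s-r)\qquad\text{for every }s\in[r,T].
\end{equation}
Choose an integer $\ell\ge C_\eps/\eps$, with $C_\eps$ as in \eqref{guide}. Since $r>0$ and $d_0\ge1$, the finite measure $(1+N(\zeta))\,d\P^0$ has no atoms on $\Fc^0_r$. Split $\Omega^0$ into sets $D_1,\dots,D_\ell\in\Fc^0_r$ of equal mass for this measure, and continue periodically by $D_{k+\ell}=D_k$. Put $h_k=2^{-k}(T-r)$ for $k\in\mathbb Z$. For $k\ge1$, let $\hat\beta^k$ and $e^k_s$ be given by Step II with $\delta=\eps h_k$. Define
\[
\mathfrak b(r,\zeta,\alpha)_s \ = \ \hat\beta^k_s\qquad\text{if }\omega^0\in D_k\text{ and }h_k<s-r\le h_{k-\ell}.
\]
Fix $s\in(r,T]$, and let $j\ge1$ satisfy $h_j<s-r\le h_{j-1}$. The indices in use at time $s$ are exactly $k=j,\dots,j+\ell-1$. The corresponding sets $D_k$ partition $\Omega^0$, so the control is well defined. On $D_k$ it equals $\hat\beta^k$ throughout $(r+h_k,s]$. Therefore \eqref{guide} yields
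\[
\Delta^\Psi(r,s) \ \le \ \sum_{k=j}^{j+\ell-1}\bigg(\eps h_k+\frac{1+\E|\zeta|^p}{\ell}\big(C\eps(s-r)+C_\eps h_k\big)\bigg).
\]
Since $\sum_{k\ge j}h_k=2h_j\le2(s-r)$ and $C_\eps/\ell\le\eps$, this proves \eqref{fine}.

\medskip
\noindent\textbf{Step IV.} \emph{The strategy.} Let $\beta[\cdot]$ be the strategy associated with the rule $\mathfrak b$ by Lemma \ref{L:HT}(ii). Fix $\alpha\in\Ac$ and $s\in[t,T]$, and let $X=X^{t,\xi,\alpha,\beta[\alpha]}$. Up to a countable set, $[t,s]$ is a disjoint union of intervals $(r_i,r_i')$ on which the pair of controls has the form $(\alpha^i,\mathfrak b(r_i,X_{r_i},\alpha^i))$.

Given $\delta>0$, keep finitely many of these intervals, with total length at least $s-t-\delta$. Use \eqref{fine} on them and \eqref{crude} on the finitely many gaps. By \eqref{subadd} and \eqref{est1},
\[
\Delta^\Psi(t,s) \ \le \ (C\eps+C_\eps\delta)\big(1+\E|\xi|^p\big).
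\]
Let $\delta\to0$. By \eqref{sandwich}, we conclude that $\Delta^\Ws(t,s)\le C\eps(1+\E|\xi|^p)$.
\ep

\noindent\textbf{Proof of Theorem \ref{T:DPP}.} The case $t=T$ is trivial, so let $t<T$. Put $w=\E^0[\Ws(t,\Lc(\xi))]$. Let $\overline w$ and $\underline w$ be the right-hand sides of \eqref{DPP1} and \eqref{DPP2}, with $\Ws$ in place of $\Vs$. Lemma \ref{L:stable}(i) and the equality $\E^0[M_T^\Ws]=J$ give
\[
w \ \le \ \underline w \ \le \ v(t,\xi) \ \le \ \overline w.
\]
To prove $\overline w\le w$, take $\eps>0$ and a grid $t=s_0<s_1<\dots<s_k=T$. Let player II use a constant control on $[t,s_1]$. On $(s_j,s_{j+1}]$, for $j\ge1$, let her use the strategy of Proposition \ref{P:key} for $(s_j,X_{s_j})$ and $\eps/k$. This defines a strategy, because $X_{s_j}$ depends on $\alpha$ only up to time $s_j$. Let $\alpha\in\Ac$ and $\tau\in\Tc_t$, and let $\tau'$ be the first of $s_1,\dots,s_k$ which is at least $\tau$. Then
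\[
\E^0\big[M^\Ws_{\tau'}-M^\Ws_{s_1}\big] \ = \ \sum_{j=1}^{k-1}\E^0\Big[1_{\{\tau'>s_j\}}\big(M^\Ws_{s_{j+1}}-M^\Ws_{s_j}\big)\Big] \ \le \ \sum_{j=1}^{k-1}\Delta^\Ws(s_j,s_{j+1}) \ \le \ \eps.
\]
If the grid is fine enough, \eqref{lim} gives $\E^0[M^\Ws_\tau]\le w+2\eps$ for all $\alpha$ and $\tau$. Hence $\overline w\le w$, and the four numbers coincide.

Taking $\xi\in E_t$ shows that $\Ws=\Vs$. This proves \eqref{DPP1}, \eqref{DPP2} and the first equality in \eqref{disint}. Since the limit $\Ws$ is the same for all sequences of partitions and all subsequences, $\Vs_\pi\to\Vs$ as $|\pi|\to0$. The second equality in \eqref{disint} follows from Proposition \ref{P:disc} and dominated convergence. Finally, $v_\pi\le u_\pi$ gives $v\le u$.
\ep

\begin{Remark}
{\rm The strategy of Proposition \ref{P:key} is admissible in the sense of \cite{FS,CP}, but it is built from a well-ordering of $\Ac$. We do not claim that it is a measurable map, or that it is nonanticipative at stopping times.\epR}
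\end{Remark}

\vspace{3mm}
\noindent{\bf The case of classical games}
\vspace{2mm}

\noindent In setting {\bf(C)}, take coefficients which do not depend on the measure. This is the game of \cite[Remark 4.1]{CP}, driven by $W^0$. Its classical lower and upper values are $v^{FS}(t,z)=v(t,z)$ and $u^{FS}(t,z)=u(t,z)$, for $z\in\R^n$. Let $v^\circ(t,z)$ and $u^\circ(t,z)$ be the values obtained when $\Ac,\Bc$ are replaced by $\Ac^t,\Bc^t$, also in the definition of strategies. The first two identities below are conjectured in \cite{CP}, and the last two are raised there as an open question.

\begin{Corollary}\label{C:conj}
Under {\bf(A1)}-{\bf(A2)}, for all $t\in[0,T]$ and $\xi\in L^q_t$,
\[
v(t,\xi)=\E\big[v^{FS}(t,\xi)\big],\qquad u(t,\xi)=\E\big[u^{FS}(t,\xi)\big],\qquad v^{FS}=v^\circ,\qquad u^{FS}=u^\circ.
\]
\end{Corollary}
\textbf{Proof.} The first identity is \eqref{disint}, because $\Vs(t,\delta_z)=v^{FS}(t,z)$. After a time shift, $v^\circ(t,z)$ is the value at time $0$ of the game with horizon $T-t$, so Theorem \ref{T:DPP} applies to it too. The recursion \eqref{rec} only involves $\Ac^r$ and $\Bc^r$ for $r\ge t$. Hence the two games have the same discrete values, and \eqref{disint} gives $v^{FS}=v^\circ$.
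\ep

An independent initial $\sigma$-algebra generated by a uniform variable can be encoded in the path of the Brownian motion on $[-1,0]$. Therefore, for coefficients without mean-field dependence, the value function of \cite{CP} on the Wasserstein space equals $\int v^{FS}(t,z)\,\mu(dz)$.

For one player, the analogue of Corollary \ref{C:conj} is stated in \cite[Proposition 4.1]{CP} under {\bf(A1)} alone. For games, {\bf(A2)} cannot be dropped.

\begin{Proposition}\label{P:counter}
There is a classical game with $A=B=[0,1]$, $\sigma^0=0$, $f=0$, a drift which is bounded and Lipschitz in all variables, and a Borel function $g$ with values in $\{0,1\}$, such that for some $z^*\in\R^n$ and some bounded $\xi$
\[
v(2,\xi)=0,\qquad\E\big[v^{FS}(2,\xi)\big]=1,\qquad v^{FS}(1,z^*)=0,\qquad v^\circ(1,z^*)=1.
\]
Moreover, $v^{FS}(2,X_2^{1,z^*,\alpha,\beta})=1$ for all controls, so that $v^{FS}$ violates the DPP between the times $1$ and $2$.
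\end{Proposition}
\textbf{Proof.} \textbf{Step I.} \emph{The game.} Let $n=5$, $d_0=1$, $T=4$ and $\kappa(r)=\min(r^+,1)$. The components of the drift are
\begin{gather*}
\gamma_1=1,\qquad\gamma_2=2\kappa(2-z_1)\,b,\qquad\gamma_3=2\kappa(2-z_1)\,b^2,\\
\gamma_4=\kappa(z_1-2)\,\kappa(2+z_2-z_1)\,b,\qquad\gamma_5=\kappa(z_1-2-z_2)\,\kappa(|a-z_4|).
\end{gather*}
Let $g(z)=0$ if $z_3=z_2^2$ and $z_5\ne0$, and $g(z)=1$ otherwise.

Start at time $1$ from $z^*=(1,0,0,0,0)$, so that $X^1_s=s$. At time $2$ the state is $(2,z_2,z_3,0,0)$, where $z_2$ and $z_3$ are the first two moments of $\beta$ for the probability density $2(2-s)$ on $[1,2]$. Thus $z_3=z_2^2$ exactly when $\beta$ is a.e.\ constant on $[1,2]$. These two coordinates do not move afterwards. Put $\theta=2+z_2\in[2,3]$. Player II steers $X^4$ during $(2,\theta)$, and $X^5_T=0$ exactly when $\alpha_s=X^4_\theta$ for a.e.\ $s>\theta$.

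\medskip
\noindent\textbf{Step II.} \emph{Player I wins if $\theta$ is deterministic.} Start at time $2$ from a point $(2,z_2,z_3,0,0)$ with $z_2\in[0,1]$. Given $\beta[\cdot]$, let $y$ be the value of $X^4_\theta$ under $(0,\beta[0])$, and let $\alpha=y\,1_{(\theta,T]}$. Since $\alpha\sim_\theta0$, we still have $X^4_\theta=y$ under $(\alpha,\beta[\alpha])$, and the payoff is $1$. So $v^{FS}(2,\cdot)=1$ at all such points.

Next, consider a strategy for $v^\circ(1,z^*)$. The variable $\bar b=\limsup_jj\int_1^{1+1/j}\beta[0]_s\,ds$ is constant, by Blumenthal's zero-one law. Define $\alpha$ as above, with the deterministic time $2+\bar b$ in place of $\theta$. Where $\beta[0]$ is not a.e.\ constant on $[1,2]$, the payoff is $1$. Elsewhere $\theta=2+\bar b$, and the payoff is again $1$. Hence $v^\circ(1,z^*)=1$.

\medskip
\noindent\textbf{Step III.} \emph{Player II wins if $\theta$ is uniform.} Let $U$ be the standard normal distribution function evaluated at $W^0_1$, and let $\xi=(2,U,U^2,0,0)$. Player II reaches $\xi$ from $(1,z^*)$ by playing $U$ on $[1,2]$. So it remains to find a strategy from $(2,\xi)$ for which $X^5_T\ne0$ a.s., for every $\alpha$.

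Write $\omega^0=(\theta,\omega')$, where $\theta=2+U$ and $\omega'$ consists of the Brownian bridge on $[0,1]$ and of the increments after time $1$. These components are independent. For $\alpha\in\Ac$ put
\[
\bar\alpha(\theta,\omega') \ = \ \limsup_{j\to\infty}\ j\int_\theta^{\theta+1/j}\alpha_s(\theta,\omega')\,ds.
\]
It suffices to achieve $X^4_\theta\ne\bar\alpha$ a.s. Let $s_k=\theta-2^{-k}(\theta-2)$ and, for $k\ge1$,
\[
P_k \ = \ \frac1{s_k-s_{k-1}}\int_{s_{k-1}}^{s_k}1_\Q\big(\bar\alpha(\theta',\omega')\big)\,d\theta'.
\]
The variable $P_k$ depends only on $\theta$ and on $\omega'$ up to time $s_k$. By Fubini's theorem, two controls with $\alpha\sim_s\alpha'$ give the same $P_k$ a.s.\ on $\{s_k\le s\}$. So a strategy may use $P_k$ from time $s_k$ on. By Lebesgue's differentiation theorem, applied for each $\omega'$, we have $P_k\to1_\Q(\bar\alpha)$ a.s.

Let $S_k=\sqrt2+\Q$ if $P_k>1/2$, and $S_k=\Q$ otherwise. Player II plays $0$ after $\theta$, and a constant $b_k$ on each $(s_k,s_{k+1}]$, starting with $b_0=0$. Let $y_k(b)$ be the value which $X^4_\theta$ would take if she played $b$ on all of $(s_k,\theta)$. This is a strictly increasing affine function of $b$. If $y_k(b_{k-1})\in S_k$, she takes $b_k=b_{k-1}$. Otherwise she chooses $b_k$ so that $y_k(b_k)$ is the first point of $S_k\cap y_k([0,1])$ in a fixed enumeration. Almost surely $S_k$ is eventually constant. Since $y_{k+1}(b_k)=y_k(b_k)$, so is $b_k$. Therefore $X^4_\theta$ is rational exactly when $\bar\alpha$ is not.
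\ep

\vspace{3mm}
\noindent{\bf The case without common noise}
\vspace{2mm}

\noindent Let now $d_0=0$, and let $(G,\Gc)$ be an arbitrary atomless probability space. Here the growth condition on $f$ and $g$ may be relaxed to that of \cite{CP}, namely a bound $h(\|\nu\|_q)(1+|z|^q)$ with $h$ locally bounded. We call $\Gc$ \emph{saturated} if for every real $\Gc$-measurable random variable there is a $\Gc$-measurable uniform variable independent of it. This is an equivalent form of the notion introduced in \cite{HK}; see \cite{KSun} for other problems in which it is necessary. A product of uncountably many unit intervals is saturated. A countably generated $\Gc$, as used in \cite{CP}, is not.

\begin{Theorem}\label{T:Borel}
Let $d_0=0$. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\Gc$ is saturated.
\item[\rm(b)] For every game satisfying {\bf(A1)}, $v(t,\xi)$ and $u(t,\xi)$ depend on $\xi$ only through its law.
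\end{itemize}
The resulting functions $\Vs$ and $\Us$ are the same for all saturated $\Gc$. For $t\le s\le T$ and $\xi\in L^q_t$ with law $\mu$,
\begin{equation}\label{DPPB}
\Vs(t,\mu) \ = \ \inf_{\beta[\cdot]\in\Bstr}\sup_{\alpha\in\Ac}\bigg\{\int_t^s\bar f(X_r,\alpha_r,\beta[\alpha]_r)\,dr+\Vs\big(s,\Lc(X_s)\big)\bigg\},
\end{equation}
and $\Us$ satisfies the symmetric identity.
\end{Theorem}
\textbf{Proof.} \textbf{Step I.} \emph{Proof of {\rm(a)} $\Rightarrow$ {\rm(b)}.} Let $\zeta$ be an $\Fc_t$-measurable random element of a Polish space. It is a function of $W$ and of one real $\Gc$-measurable variable, so there is a $\Gc$-measurable uniform variable independent of $\zeta$. By \cite[Theorem 6.10]{Ka} we get the following \emph{transfer property}: every law on a product of two Polish spaces whose first marginal is the law of $\zeta$ is the law of $(\zeta,\eta)$ for some $\Fc_t$-measurable $\eta$.

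As in Remark \ref{R:freeze}, regard a control on $[t,T]$ as an $\Fc_t$-measurable random element of the Polish space of controls adapted to the increments of $W$ after $t$. By Picard iteration, $J(t,\xi,\alpha,\beta)$ depends only on the law of $(\xi,\alpha,\beta)$. The relation $\alpha\sim_s\alpha'$ depends only on the law of $(\alpha,\alpha')$.

Consider a second model with saturated initial $\sigma$-algebra, possibly the same one, and mark its objects with tildes. Let $\xi$ and $\tilde\xi$ have the same law, and fix a strategy $\tilde\beta[\cdot]$. We use the well-ordering $\preceq$ and the countable sets $\Cc(\alpha)$ of Lemma \ref{L:HT}. By transfinite recursion we define, for each $\alpha\in\Ac$, controls $\phi(\alpha)\in\tilde\Ac$ and $\beta[\alpha]\in\Bc$ such that
\begin{equation}\label{copy}
\Big(\xi,\big(\alpha',\beta[\alpha']\big)_{\alpha'\in\Cc(\alpha)}\Big)\quad\text{and}\quad\Big(\tilde\xi,\big(\phi(\alpha'),\tilde\beta[\phi(\alpha')]\big)_{\alpha'\in\Cc(\alpha)}\Big)\quad\text{have the same law.}
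\end{equation}
Suppose that this is done for all predecessors of $\alpha$. By Lemma \ref{L:HT}(i), a nonempty finite subset of $\Cc(\alpha)\setminus\{\alpha\}$ lies in $\Cc(\alpha')$, where $\alpha'\prec\alpha$ is its largest element. Hence \eqref{copy} holds with the index set $\Cc(\alpha)\setminus\{\alpha\}$. Since this set is countable, both families take values in a Polish space. The transfer property in the second model gives $\phi(\alpha)$, such that the laws still agree when $\alpha$ and $\phi(\alpha)$ are appended. The transfer property in the first model then gives $\beta[\alpha]$ matching $\tilde\beta[\phi(\alpha)]$. This completes the recursion.

From $\alpha\sim_s\alpha^{[s]}$ and \eqref{copy} we get $\phi(\alpha)\sim_s\phi(\alpha^{[s]})$, and so $\tilde\beta[\phi(\alpha)]\sim_s\tilde\beta[\phi(\alpha^{[s]})]$. By \eqref{copy} again, $\beta[\alpha]\sim_s\beta[\alpha^{[s]}]$. As $\alpha^{[s]}$ depends on $\alpha$ only up to time $s$, the map $\beta[\cdot]$ is a strategy. Moreover
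\[
J(t,\xi,\alpha,\beta[\alpha]) \ = \ \tilde J\big(t,\tilde\xi,\phi(\alpha),\tilde\beta[\phi(\alpha)]\big)\qquad\text{for all }\alpha\in\Ac.
\]
Thus $v(t,\xi)\le\tilde v(t,\tilde\xi)$, and equality holds by symmetry. This proves (b), as well as independence of $\Gc$.

\medskip
\noindent\textbf{Step II.} \emph{Proof of \eqref{DPPB}.} By Step I, $\Vs(s,\Lc(X_s))=v(s,X_s)$, so the argument of \cite[Theorem 4.1]{CP} applies. For the inequality $\le$, select an $\eps$-optimal strategy for each initial state at time $s$. Then continue a given strategy on $[t,s]$ by the one selected for $X_s$. For the inequality $\ge$, observe that for given $\beta[\cdot]$ and $\alpha$, the map $\alpha'\mapsto\beta[\alpha1_{[t,s]}+\alpha'1_{(s,T]}]$ is a strategy for the game starting from $(s,X_s)$.

\medskip
\noindent\textbf{Step III.} \emph{Proof of {\rm(b)} $\Rightarrow$ {\rm(a)}.} We use a control problem of the same kind as the counterexample in \cite{CGKPR}. Take $n=2$, $A=[-1,1]$, $B$ a point, $\gamma=(0,a)$, $\sigma=0$ and $f=0$. Let $g(z,\mu)=1$ if $\mu$ is the product of its first marginal with $\frac12(\delta_{-T}+\delta_T)$, and $g(z,\mu)=0$ otherwise.

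Let $\zeta$ be real and $\Gc$-measurable. We may assume that it is bounded. Since $\Gc$ is atomless, it carries a copy $\zeta'$ of $\zeta$ together with a fair sign independent of $\zeta'$. Using this sign as a constant control gives $v(0,(\zeta',0))=1$. By (b), $v(0,(\zeta,0))=1$. As $J$ only takes the values $0$ and $1$, some control satisfies $\int_0^T\alpha_s\,ds=T\eta_1$, where $\eta_1$ is a fair sign independent of $\zeta$. This forces $\alpha_s=\eta_1$ for a.e.\ $s$. So $\eta_1$ is measurable for $\bigcap_{s>0}\Fc_s$, which equals $\Gc$ up to null sets.

Repeat the argument with a real variable encoding $(\zeta,\eta_1)$, and so on. We obtain $\Gc$-measurable fair signs $\eta_1,\eta_2,\dots$ such that $\zeta,\eta_1,\eta_2,\dots$ are independent. Used as binary digits, they give the required uniform variable.
\ep

\begin{Remark}\label{R:d0}
{\rm The proof of Proposition \ref{P:law} does not use $d_0\ge1$. Hence, under {\bf(A1)}-{\bf(A2)}, \eqref{DPPB} also holds for $G=[0,1]$.\epR}
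\end{Remark}

\section{Bellman-Isaacs equations with common noise}\label{S:visco}

We return to setting {\bf(MF)} and take $q=2$. Derivatives in the measure are understood in the sense of Lions, see \cite{CD}. A \emph{test function} is a function $\varphi\in\Cc_2$ whose derivatives $\partial_t\varphi(t,\mu)$, $\partial_\mu\varphi(t,\mu)(z)$, $\partial_z\partial_\mu\varphi(t,\mu)(z)$ and $\partial^2_\mu\varphi(t,\mu)(z,z')$ exist and are jointly continuous. We require that $\partial_t\varphi\in\Cc_2$, that $|\partial_\mu\varphi|\le C(1+|z|+\|\mu\|_2)$, and that the two second-order derivatives be bounded. With $\mu=\Lc(x)$, define
\begin{align*}
H^\varphi(t,x,\a,\b) \ = \ \ &\E^1\Big[f+\gamma\cdot\partial_\mu\varphi(t,\mu)(x)+\tfrac12{\rm tr}\big((\sigma\sigma\trans+\sigma^0(\sigma^0)\trans)\,\partial_z\partial_\mu\varphi(t,\mu)(x)\big)\Big]\\
&+\tfrac12\,\E^1\tilde\E^1\Big[{\rm tr}\big((\sigma^0)\trans\,\partial^2_\mu\varphi(t,\mu)(x,\tilde x)\,\tilde\sigma^0\big)\Big].
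\end{align*}
The coefficients are evaluated at $(x,\a,\b,\Lc(x,\a,\b))$, and the tilde denotes an independent copy. Put $F^\varphi=\partial_t\varphi+H^\varphi$. It\^o's formula for conditional laws \cite[Vol.~II, Section 4.3]{CD} gives
\begin{equation}\label{itomu}
\E^0\big[M^\varphi_s-M^\varphi_t\big] \ = \ \E^0\bigg[\int_t^sF^\varphi(r,X_r,\alpha_r,\beta_r)\,dr\bigg].
\end{equation}
More precisely, one applies it to the It\^o process obtained by truncating the drift and the volatilities of $X$, and passes to the limit using the bounds on $\varphi$.

By {\bf(A1)}-{\bf(A2)} and dominated convergence, $F^\varphi$ is continuous in $(t,x)\in[0,T]\times E_T$ uniformly in $(\a,\b)$, and $|F^\varphi|\le C(1+\|x\|^2)$. The lower and upper Hamiltonians are
\[
\Hs_-\varphi(t,\mu) \ = \ \sup_\a\inf_\b H^\varphi(t,x,\a,\b),\qquad\Hs_+\varphi(t,\mu) \ = \ \inf_\b\sup_\a H^\varphi(t,x,\a,\b),
\]
where $x,\a,\b$ are $\Gc$-measurable and $\Lc(x)=\mu$. By \eqref{iso} and continuity, they do not depend on the choice of $x$. We consider the equations
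\begin{equation}\label{BI}
-\partial_t\vartheta-\Hs_\pm\vartheta \ = \ 0\quad\text{on }[0,T)\times\Ps_2(\R^n),\qquad\vartheta(T,\mu) \ = \ \int_{\R^n}g(z,\mu)\,\mu(dz).
\end{equation}

\begin{Definition}
A continuous function $\vartheta$ is a viscosity solution of \eqref{BI} if it satisfies the terminal condition and if, for every test function $\varphi$, the quantity $-\partial_t\varphi-\Hs_\pm\varphi$ is nonpositive at the global maximum points of $\vartheta-\varphi$ with $t<T$, and nonnegative at its global minimum points with $t<T$.
\end{Definition}

\begin{Theorem}\label{T:visco}
Under {\bf(A1)}-{\bf(A2)}, $\Vs$ is a viscosity solution of \eqref{BI} with $\Hs_-$, and $\Us$ is a viscosity solution of \eqref{BI} with $\Hs_+$. This also holds when $d_0=0$.
\end{Theorem}
\textbf{Proof.} Fix a test function $\varphi$, a point $(t,\mu)$ with $t<T$, and $\eps>0$. Let $\ell=(\partial_t\varphi+\Hs_-\varphi)(t,\mu)$. Let $\Gamma$ be the coordinate on $G=[0,1]$, and let $x=\chi(\Gamma)$ have law $\mu$.

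\medskip
\noindent\textbf{Step I.} \emph{A moving parametrization of $\Omega^1$.} The actions at time $s$ are $\Fc^1_s$-measurable, whereas those in the Hamiltonian are $\Gc$-measurable. The transfer property fails on $[0,1]$, so we relate them by an isomorphism.

If $d=0$, put $\Gamma_s=\Gamma$. Otherwise let $\iota$ be an isomorphism, modulo null sets, from the Wiener space of paths on $[0,1]$ to the unit interval, and put $U_s=\iota((s^{-1/2}W_{sr})_{r\le1})$ for $s>0$. Given an integer $k$, let $\Gamma_s$ be the number whose first $k$ binary digits are those of $\Gamma$, and whose further digits are taken alternately from the remaining digits of $\Gamma$ and from those of $U_s$. The process $(\Gamma_s)$ is predictable, each $\Gamma_s$ is uniform, and $|\Gamma_s-\Gamma|\le2^{-k}$. Moreover, $(\Gamma,W_{\cdot\wedge s})$ is a.s.\ a Borel function of $(s,\Gamma_s)$.

By Remark \ref{R:freeze}, the controls are therefore exactly the processes $\alpha_s=\a_s(\Gamma_s)$ and $\beta_s=\b_s(\Gamma_s)$, where $(\a_s)$ and $(\b_s)$ are $\F^0$-predictable with values in $L^0(G;A)$ and $L^0(G;B)$. With $x_s=\chi(\Gamma_s)$, equality of laws gives
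\[
F^\varphi(t,x_s,\alpha_s,\beta_s) \ = \ F^\varphi(t,x,\a_s,\b_s).
\]
Approximating $\chi$ in $L^2$ by continuous functions, we see that $\sup_s\|x_s-x\|\to0$ as $k\to\infty$. Now use \eqref{est3} and the continuity and growth of $F^\varphi$. For $k$ large and $h$ small we obtain, for all controls and with $X=X^{t,x,\alpha,\beta}$,
\begin{equation}\label{frozen}
\E^0\bigg[\int_t^{t+h}\big|F^\varphi(s,X_s,\alpha_s,\beta_s)-F^\varphi(t,x,\a_s,\b_s)\big|\,ds\bigg] \ \le \ \eps h.
\end{equation}

\noindent\textbf{Step II.} \emph{The local game.} Choose $\a$ with $\inf_\b F^\varphi(t,x,\a,\b)\ge\ell-\eps$. Player I can use the control $\alpha_s=\a(\Gamma_s)$ against every strategy. On the other hand, $F^\varphi(t,x,\cdot,\cdot)$ is Borel on $L^0(G;A)\times L^0(G;B)$, by Remark \ref{R:freeze} and Fubini's theorem. The Jankov-von Neumann theorem gives a universally measurable $\psi$ with $F^\varphi(t,x,\a,\psi(\a))\le\ell+\eps$ for all $\a$. The process $\b_s=\psi(\a_s)$ agrees a.e.\ with a predictable one, and this defines a strategy of player II. By \eqref{itomu} and \eqref{frozen},
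\[
\Big|\inf_{\beta[\cdot]}\sup_\alpha\E^0\big[M^\varphi_{t+h}\big]-\varphi(t,\mu)-\ell h\Big| \ \le \ 2\eps h.
\]

\noindent\textbf{Step III.} \emph{Conclusion.} Suppose that $\Vs\le\varphi$, with equality at $(t,\mu)$. By Theorem \ref{T:DPP}, or by Remark \ref{R:d0} if $d_0=0$,
\[
\varphi(t,\mu) \ = \ \inf_{\beta[\cdot]}\sup_\alpha\E^0\big[M^\Vs_{t+h}\big] \ \le \ \varphi(t,\mu)+(\ell+2\eps)h.
\]
Hence $\ell\ge0$. In the same way $\ell\le0$ at a minimum point. The terminal condition is clear.
\ep

\appendix
\section{Appendix. A prediction lemma}

Fix $t<T$ and regard controls as defined on $[t,T]$. Choose a well-ordering $\preceq$ of $\Ac$. Following Hardin and Taylor \cite{HT}, we predict a control by the least one compatible with its past:
\[
\alpha^{[s]} \ := \ \min\{\alpha'\in\Ac\colon\alpha'\sim_s\alpha\},\qquad\Cc(\alpha) \ := \ \{\alpha^{[s]}\colon s\in[t,T]\}.
\]
Part (i) of the lemma is their observation, adapted to equality almost everywhere. The lemma holds for any $\Gc$ and any $d_0\ge0$.

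\begin{Lemma}\label{L:HT}
{\rm(i)} The map $s\mapsto\alpha^{[s]}$ is nondecreasing, $\alpha^{[T]}=\alpha$, and $(\alpha^{[s]})^{[r]}=\alpha^{[r\wedge s]}$. The set $\Cc(\alpha)$ is countable.

\noindent{\rm(ii)} Assume {\bf(A1)}, and let $p\ge q$ and $\xi\in L^p_t$. For each $r\in[t,T)$, $\zeta\in L^p_r$ and $\alpha\in\Ac$, let $\mathfrak b(r,\zeta,\alpha)$ be a control of player II on $[r,T]$. Then there is $\beta[\cdot]\in\Bstr$ with the following property. For every $\alpha\in\Ac$ there are countably many disjoint intervals $(r_i,r_i')$, covering $[t,T]$ up to a countable set, and controls $\alpha^i$, such that
\[
(\alpha,\beta[\alpha]) \ = \ \Big(\alpha^i,\ \mathfrak b\big(r_i,X^{t,\xi,\alpha,\beta[\alpha]}_{r_i},\alpha^i\big)\Big)\qquad\text{on }(r_i,r_i').
\]
\end{Lemma}
\textbf{Proof.} (i) The sets over which the minimum is taken decrease with $s$, and the last one is $\{\alpha\}$. This gives the first two claims. For $r\le s$ we have $\alpha^{[s]}\sim_r\alpha$, hence $(\alpha^{[s]})^{[r]}=\alpha^{[r]}$. For $r\ge s$, monotonicity gives $\alpha^{[s]}=(\alpha^{[s]})^{[s]}\preceq(\alpha^{[s]})^{[r]}\preceq\alpha^{[s]}$.

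Let $\alpha'\in\Cc(\alpha)\setminus\{\alpha\}$. The set of $s$ with $\alpha'\sim_s\alpha$ is a closed interval $[t,\rho]$, with $\rho<T$. We have $\alpha^{[s]}\preceq\alpha'$ for $s\le\rho$, and $\alpha^{[s]}\succ\alpha'$ for $s>\rho$. The successor of $\alpha'$ in $\Cc(\alpha)$ is therefore attained at some $s'>\rho$, and by monotonicity on all of $(\rho,s']$. Different elements $\alpha'$ have different successors, so they give disjoint nondegenerate intervals. Hence $\Cc(\alpha)$ is countable.

(ii) By (i), the level sets of $s\mapsto\alpha^{[s]}$ form a countable partition of $[t,T]$ into intervals, some of which may be points. Put $r(\alpha)=\inf\{s\colon\alpha^{[s]}=\alpha\}$. We define $\beta[\alpha]$ by transfinite recursion. On the level set of each $\alpha'\in\Cc(\alpha)\setminus\{\alpha\}$, set $\beta[\alpha]=\beta[\alpha']$. This is already defined, because $\alpha'\prec\alpha$. We have now defined $\beta[\alpha]$ up to time $r(\alpha)$, and hence the state $\zeta\in L^p_{r(\alpha)}$ at that time. If $r(\alpha)<T$, set $\beta[\alpha]=\mathfrak b(r(\alpha),\zeta,\alpha)$ on $(r(\alpha),T]$.

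By construction, $\beta[\alpha]=\beta[\alpha']$ on the level set of every $\alpha'\in\Cc(\alpha)$. Two controls which agree up to time $s$ have the same predictions up to time $s$. So they receive the same answer up to time $s$, and $\beta[\cdot]$ is a strategy.

Finally, let $\alpha^i$ enumerate the elements of $\Cc(\alpha)$ whose level sets have endpoints $r_i<r_i'$. By (i), $r(\alpha^i)=r_i$. Since $\alpha\sim_{r_i'}\alpha^i$, the controls $\alpha$ and $\alpha^i$ lead to the same answer and the same state up to time $r_i'$. The stated property now follows from the definition of $\beta[\alpha^i]$.
\ep

\small
\begin{thebibliography}{99}

\bibitem{BY} E. Bayraktar and S. Yao. A weak dynamic programming principle for zero-sum stochastic differential games with unbounded controls. \emph{SIAM J. Control Optim.}, 51:2036--2080, 2013.

\bibitem{BS} D. P. Bertsekas and S. E. Shreve. \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.

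\bibitem{BL} R. Buckdahn and J. Li. Stochastic differential games and viscosity solutions of Hamilton-Jacobi-Bellman-Isaacs equations. \emph{SIAM J. Control Optim.}, 47:444--475, 2008.

\bibitem{CD} R. Carmona and F. Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I, II}. Springer, 2018.

\bibitem{Ch} A. G. Chentsov. On the game problem of convergence at a given moment of time. \emph{Math. USSR-Izv.}, 12:426--437, 1978.

\bibitem{CGKPR} A. Cosso, F. Gozzi, I. Kharroubi, H. Pham, and M. Rosestolato. Optimal control of path-dependent McKean-Vlasov SDEs in infinite dimension. \emph{Ann. Appl. Probab.}, 33:2863--2918, 2023.

\bibitem{CP} A. Cosso and H. Pham. Zero-sum stochastic differential games of generalized McKean-Vlasov type. \emph{J. Math. Pures Appl.}, 129:180--212, 2019. Statements are numbered as in arXiv:1803.07329.

\bibitem{DJS} S. Daudin, J. Jackson, and B. Seeger. Well-posedness of Hamilton-Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise. arXiv:2312.02324.

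\bibitem{DPT} M. F. Djete, D. Possama\"i, and X. Tan. McKean-Vlasov optimal control: the dynamic programming principle. \emph{Ann. Probab.}, 50:791--833, 2022.

\bibitem{EK} R. J. Elliott and N. J. Kalton. The existence of value in differential games. \emph{Mem. Amer. Math. Soc.}, 126, 1972.

\bibitem{FS} W. H. Fleming and P. E. Souganidis. On the existence of value functions of two-player, zero-sum stochastic differential games. \emph{Indiana Univ. Math. J.}, 38:293--314, 1989.

\bibitem{Fr} A. Friedman. \emph{Differential Games}. Wiley, 1971.

\bibitem{HT} C. S. Hardin and A. D. Taylor. A peculiar connection between the axiom of choice and predicting the future. \emph{Amer. Math. Monthly}, 115:91--96, 2008.

\bibitem{HK} D. N. Hoover and H. J. Keisler. Adapted probability distributions. \emph{Trans. Amer. Math. Soc.}, 286:159--201, 1984.

\bibitem{Ka} O. Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

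\bibitem{KSun} H. J. Keisler and Y. Sun. Why saturated probability spaces are necessary. \emph{Adv. Math.}, 221:1584--1607, 2009.

\bibitem{KS} N. N. Krasovskii and A. I. Subbotin. \emph{Game-Theoretical Control Problems}. Springer, 1988.

\bibitem{Kr} N. V. Krylov. On the dynamic programming principle for uniformly nondegenerate stochastic differential games in domains. \emph{Stochastic Process. Appl.}, 123:3273--3298, 2013.

\bibitem{MB} J. Moon and T. Ba\c{s}ar. Zero-sum differential games on the Wasserstein space. arXiv:1912.06084.

\bibitem{PW} H. Pham and X. Wei. Dynamic programming for optimal control of stochastic McKean-Vlasov dynamics. \emph{SIAM J. Control Optim.}, 55:1069--1101, 2017.

\bibitem{Se} D. A. Serkov. Transfinite sequences in the method of programmed iterations. \emph{Trudy Inst. Mat. Mekh. UrO RAN}, 23(1):228--240, 2017.

\bibitem{SY} C. Stricker and M. Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrsch. Verw. Gebiete}, 45:109--133, 1978.

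\bibitem{Sw} A. \'Swi\k{e}ch. Another approach to the existence of value functions of stochastic differential games. \emph{J. Math. Anal. Appl.}, 204:884--897, 1996.

\end{thebibliography}

\end{document}
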